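\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}
\title{The Value of Correlation Knowledge in\\ Parallel Relay Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Relays exposed to the same interferers see correlated noise, but no relay can learn this correlation from its own observations. In this work we determine what this ignorance costs in a two-hop fading network with $N$ parallel relays and arbitrary relay processing. For equal source and relay powers, we give one relay strategy that works for every noise covariance matrix with a given constant diagonal. Up to $O(\log N)$ bits, it exceeds the capacity with independent noise by the total correlation of the noise divided by $N-1$. When the noise comes from $Q<N$ interferers and is no stronger than the signal, we prove a converse and obtain the capacity to within $O(\log N)$ bits, at all source and relay powers. At high power the network has exactly $(N-Q)/(N-1)$ degrees of freedom. Relays that know the correlation obtain one degree of freedom, and amplify-and-forward relays that do not know it obtain none.

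We also consider approximate knowledge and time-varying correlation. Knowing the covariance to any fixed precision reduces the loss by at most a factor of four. If the correlation changes at every channel use, the degrees of freedom fall to $1/(Q+1)$, even with many cooperating relays. If all channels fade slowly together, sufficiently many relays approach one degree of freedom with no channel knowledge at all.
\end{abstract}

\section{Introduction}
The parallel relay network \cite{schein} is well understood when the relay noises are independent. Its capacity is known to within $O(\log N)$ bits for arbitrary gains \cite{chern} and to within a constant for symmetric gains \cite{niesen}. Relays also need very little channel knowledge in that case. Quantize-map-and-forward stays within a constant gap of the cut-set bound even when the gains are uncertain \cite{adt}.

Common interference makes the relay noises correlated. Gomadam and Jafar \cite{gj} found the best amplify-and-forward (AF) gains when the relays know the covariance matrix, and observed that such relays can cancel up to $N-1$ interferers. They compared this with AF gains designed for independent noise, in order to judge whether the correlation is worth learning. Later work on correlated noise includes constant-gap results for one relay \cite{zhou} and for a diamond network with one jammer \cite{mohajer}. It also includes bounds and coding schemes for relays with digital links to the destination \cite{sanderovich,chapman,guo}. We are not aware of a capacity result for $N$ relays that do not know the covariance.

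This kind of ignorance is hard to avoid. A relay can measure its own noise power, but its observations have the same distribution whatever the correlation with the other relays. Two questions follow.
\begin{enumerate}
\item Can relays that do not know the correlation still use it to remove interference?
\item How much rate must they lose, whatever processing they use?
\end{enumerate}
A comparison of AF schemes settles neither question. We answer both in the model of \cite{gj}, where the covariance is fixed and the source and destination links fade. We call relays that do not know the correlation \emph{blind}.

\subsection{Results}
\begin{enumerate}
\item One blind strategy turns correlation into rate for every covariance matrix with a given constant diagonal. The gain is the total correlation of the noise divided by $N-1$ (Theorem \ref{th:univ}).
\item We find the capacity with blind relays and $Q$ interferers to within $O(\log N)$ bits (Theorem \ref{th:cap}). This is the main result. For equal source and relay powers, correlation knowledge is worth $\frac{Q-1}{N-1}\log\sigma^2$ bits, where $\sigma^2$ is the noise power at a relay. In contrast to uncertain gains \cite{adt}, uncertain correlation therefore causes an unbounded loss.
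\item A loss of the same order remains when the covariance is known to any fixed precision (Theorem \ref{th:approx}).
\item If the interference channels have coherence time $T\le\min(Q,N-Q)$, the network has exactly $T/(T+Q)$ degrees of freedom (Theorem \ref{th:fast}). If all channels share a long coherence time, the loss vanishes as $N$ grows (Theorem \ref{th:slow}).
\end{enumerate}

Several known ideas enter the proofs. The use of unequal coherence times comes from blind interference alignment \cite{jafar}. Computing a linear hash over a multiple access channel follows \cite{km,ng}, and the decoder is a form of hash-and-forward \cite{kim}. Theorem \ref{th:fast} is a receive-side counterpart of the collapse proved in \cite{dj} for broadcast channels, and its proof uses a conditionally independent copy as in \cite{zy}. The monomials in Theorem \ref{th:slow} are related to those of \cite{cj,duursma}.

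\subsection{Notation}
Bold letters denote vectors and matrices, $(\cdot)^\dagger$ is the Hermitian transpose, and ${\bf 1}$ is the all-ones vector. Logarithms are to base two. The letter $c$ denotes a positive absolute constant, which may change from line to line. The eigenvalues of ${\bf K}$ are $\lambda_1\ge\dots\ge\lambda_N$.

Section \ref{sec:model} gives the model and the blind strategy. Section \ref{sec:worth} determines the capacity, and Section \ref{sec:time} treats time-varying correlation. Section \ref{sec:conc} concludes. All proofs are in the Appendix.

\section{Two-hop parallel relay network with unknown noise correlation}\label{sec:model}
\subsection{System Model}
A source reaches a destination through $N\ge2$ single-antenna relays, with no direct link. As in \cite{gj}, the hops use separate slots and a channel use consists of one slot on each hop. In channel use $s=1,\dots,n$,
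\begin{equation}
{\bf r}(s)={\bf f}(s)x(s)+{\bf n_R}(s),\qquad y(s)=\sum_{i=1}^N g_i(s)t_i(s)+n_D(s).
\end{equation}
Here ${\bf f}(s),{\bf g}(s)\sim\CN({\bf 0},{\bf I})$, ${\bf n_R}(s)\sim\CN({\bf 0},{\bf K})$ and $n_D(s)\sim\CN(0,1)$. They are mutually independent and i.i.d. over time.

All nodes know the sequences ${\bf f},{\bf g}$ and share a random seed. We denote this common knowledge by $\omega$. The sequence $t_i$ sent by relay $i$ is an arbitrary function of $\omega$ and of its own received sequence $r_i$. The expected power per channel use is at most $P\ge1$ at the source and at most $P_R\ge1$ summed over the relays.

Each relay has unit thermal noise and total noise power $\sigma^2$, so we always assume
\begin{equation}\label{eq:K}
{\bf K}\succeq{\bf I},\qquad {\bf K}_{ii}=\sigma^2\quad\text{for all } i.
\end{equation}
The destination knows ${\bf K}$. The source and the relays know only a set $\cK$ that contains it, and there is no feedback. A rate is achievable if one sequence of codes has vanishing error probability for every ${\bf K}\in\cK$. The supremum of these rates is $C(\cK)$. The common interference model with $Q$ interferers is
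\begin{equation}
\cK_Q=\left\{{\bf I}+(\sigma^2-1){\bf HH}^\dagger:\ {\bf H}\in\mathbb{C}^{N\times Q}\text{ has rows of unit norm}\right\}.
\end{equation}

\subsection{Blind Relay Design}\label{sec:scheme}
The strategy has an integer parameter $1\le a\le N-1$ and a quantization level $\delta\ge1$. The first hop is divided into frames. A frame has one silent slot followed by $m$ groups of $a$ slots, where $m$ is large.
\begin{enumerate}
\item \emph{Sample the noise.} In the silent slot relay $i$ receives a noise sample $p_i^0$. It rounds the real and imaginary parts to $\mathbb{Z}+\frac12$ and calls the result $p_i$.
\item \emph{Add.} In each group, relay $i$ adds its $a$ observations and divides by $\sqrt a$. Together the relays hold
\begin{equation}\label{eq:v}
{\bf v}={\bf Fx}/\sqrt a+{\bf n},\qquad {\bf n}\sim\CN({\bf 0},{\bf K}),
\end{equation}
where the $N\times a$ matrix ${\bf F}$ collects the channel vectors of the group.
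\item \emph{Normalize.} Relay $i$ rounds $\sigma v_i/(\sqrt\delta\,p_i)$ to the nearest Gaussian integer $b_i$.
\item \emph{Compute over the air.} The second hop delivers a linear hash of the differences ${\bf d}=(b_1-b_N,\dots,b_{N-1}-b_N)^T$ of all groups.
\end{enumerate}
Step 2 mixes $a$ source symbols with a single noise vector. Steps 3 and 4 null the direction ${\bf p}$. A noise sample tends to point where the noise is strong, and this removes the largest eigenvalue of ${\bf K}$ from the rate.

\begin{lemma}\label{lem}
For every ${\bf K}$ satisfying (\ref{eq:K}), a Gaussian codebook is decoded reliably at any rate below $\min(R_1,R_2)$, where
\begin{align}
R_1&=\frac1a\sum_{j=N-a+1}^N\log\frac{P}{\lambda_j+\delta}-c\log N,\\
R_2&=\log P_R-\frac1a\sum_{j=2}^N\log\Big(1+\frac{\lambda_j}{\delta}\Big)-\frac{cN}{a}\log N .
\end{align}
The relay operations depend on ${\bf K}$ only through $\sigma^2$.
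\end{lemma}

The total correlation \cite{watanabe} of the relay noises is
\begin{equation}
\tau({\bf K})=\sum_i h(n_{R,i})-h({\bf n_R})=\log\frac{\sigma^{2N}}{\det{\bf K}}\ \ge0 .
\end{equation}

\begin{theorem}\label{th:univ}
Let $P_R\ge P$. With $a=N-1$ and $\delta=1$, the blind strategy supports, for every ${\bf K}$ satisfying (\ref{eq:K}), the rate
\begin{equation}\label{eq:univ}
\log\frac{P}{\sigma^2}+\frac{\tau({\bf K})}{N-1}-c\log N .
\end{equation}
\end{theorem}

\subsubsection*{Remark} For $\sigma^2\le P$ the first term is the capacity with independent noise, up to $c\log N$ bits. The second term is the benefit of correlation, and it can be arbitrarily large. The relays need not know the number of interferers or the rank of the interference.

\section{How Much Is Correlation Knowledge Worth?}\label{sec:worth}
In this section $1\le Q\le N-1$ and $1\le\sigma^2\le P$.

\subsection{Benchmark Schemes}\label{sec:bench}
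We keep the labels of \cite{gj}.
\subsubsection{Independent noise: Scheme-00} For ${\bf K}=\sigma^2{\bf I}$ the capacity is within $c\log N$ bits of $\min\{\log(P/\sigma^2),\log P_R\}$.
\subsubsection{AF without correlation knowledge: Scheme-10} Let each relay scale each received symbol by a gain that depends on $\omega$ but not on the correlation. The rate guaranteed over $\cK_Q$ is then at most $\log(P/\sigma^2)+c\log N$.
\subsubsection{Relays that know the covariance: Scheme-11} For each ${\bf K}\in\cK_Q$, the capacity $C(\{{\bf K}\})$ is within $c\log N$ bits of $\min\{\log P,\log P_R\}$. AF attains this rate.

\subsection{Capacity with Blind Relays}
\begin{theorem}\label{th:cap}
Let $\rho=\frac{N-Q}{N-1}$ and
\begin{equation}
R_Q=\min\Big\{\log P,\ \ \log P_R,\ \ \rho\log P_R+(1-\rho)\log\frac{P}{\sigma^2}\Big\}.
\end{equation}
Then $|C(\cK_Q)-R_Q|\le c\log N$, where $c$ does not depend on $N,Q,P,P_R$ or $\sigma^2$.
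\end{theorem}

The first two terms are cut-set bounds, and the third is new. To prove it we assign interferers to the relays one at a time. A relay adds useful information only if the earlier relays have already forwarded the interference that it hears. Those relays do not know which interferer that will be, so they must forward all $Q$. The second hop can cancel only one interferer's worth of what they send.

The theorem has the following consequences, each up to $c\log N$ bits.
\begin{enumerate}
\item \emph{One interferer.} Here $\rho=1$, and correlation knowledge has no value.
\item \emph{Equal powers.} For $P_R=P$ the value of correlation knowledge is $\frac{Q-1}{N-1}\log\sigma^2$. Every ${\bf K}\in\cK_Q$ has $\det{\bf K}\le(N\sigma^2)^Q$, so (\ref{eq:univ}) attains $R_Q$. The strategy of Theorem \ref{th:univ} is thus optimal for all $Q$ at once.
\item \emph{Extra relay power.} Multiplying $P_R=P$ by $\sigma^{2(Q-1)/(N-Q)}$ makes up for the lack of knowledge.
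\item \emph{High power.} Let $P_R=\sigma^2=P$, and define the degrees of freedom (DoF) as the limit superior of the capacity divided by $\log P$. Blind relays obtain exactly $(N-Q)/(N-1)$ DoF. Scheme-11 obtains $1$ and Scheme-10 obtains $0$.
\end{enumerate}

\subsection{Impact of approximate correlation knowledge}
The converse of Theorem \ref{th:cap} uses matrices ${\bf H}$ with repeated rows. One might hope that a good estimate of ${\bf H}$ would avoid the loss. It does not.

\begin{theorem}\label{th:approx}
Let $2\le Q\le N-1$ and $P_R=\sigma^2=P$. Suppose that ${\bf H}$ is known to lie in a fixed nonempty open subset $\mathcal{H}$ of the matrices with unit-norm rows. Then the DoF $d$ satisfy
\begin{equation}
\frac14\cdot\frac{Q-1}{N-1}\ \le\ 1-d\ \le\ \frac{Q-1}{N-1}.
\end{equation}
If $N=Q+1$, then $d=1/Q$.
\end{theorem}

\subsubsection*{Remark} With exact knowledge, $Q+1$ relays cancel all $Q$ interferers. With any fixed imprecision, they obtain the same DoF as relays that know nothing about the correlation.

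\section{Time-varying noise correlation}\label{sec:time}
The strategy of Section \ref{sec:scheme} needs ${\bf K}$ to stay constant while ${\bf f}$ changes. We now remove each half of this assumption in turn. Let $P_R=P$ and
\begin{equation}
{\bf n_R}(s)={\bf H\,s}(s)+{\bf z}(s),\qquad {\bf s}(s)\sim\CN({\bf 0},P{\bf I}_Q),\quad {\bf z}(s)\sim\CN({\bf 0},{\bf I}).
\end{equation}
The matrix ${\bf H}$ is drawn independently in each coherence interval of $T$ channel uses. Only the destination knows it.

\begin{theorem}\label{th:fast}
Let ${\bf f},{\bf g}$ change at every channel use. Let ${\bf H}={\bf H}^0+\epsilon\tilde{\bf H}$, where ${\bf H}^0$ and $\epsilon>0$ are fixed and known and $\tilde{\bf H}$ has i.i.d. $\CN(0,1)$ entries. If $T\le Q$, the capacity is at most
\begin{equation}
\frac{T}{T+Q}\log P+O(\log\log P),
\end{equation}
even if the relays share all their observations. If also $T\le N-Q$, the DoF equal $T/(T+Q)$ without any cooperation.
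\end{theorem}

For $T=1$ and $N>Q$ this gives $1/(Q+1)$, however many relays are used. The next theorem shows that slow fading behaves differently, even when ${\bf f}$ changes no faster than ${\bf H}$.

\begin{theorem}\label{th:slow}
Let ${\bf f},{\bf g},{\bf H}$ have i.i.d. $\CN(0,1)$ entries and be constant over the same intervals of $T$ channel uses. Let $k\ge1$ be an integer and $N\ge(k+2)4^{kQ}$. Then the DoF are at least $k/(k+2)-o(1)$ as $T\to\infty$. The relays need no knowledge of any channel.
\end{theorem}

\subsubsection*{Remark} In this scheme each relay treats its noise samples as a point and its other observations as the coefficients of a polynomial. It forwards the value of the polynomial at that point. All the interference from $k$ intervals merges into one polynomial, while the $k$ signal polynomials remain separable.

\section{Conclusion}\label{sec:conc}
We determined, to within $O(\log N)$ bits, the capacity of a parallel relay network whose relays do not know the channels of $Q$ common interferers. Correlation knowledge is not needed to suppress interference. At equal powers its absence costs a fraction $(Q-1)/(N-1)$ of $\log\sigma^2$, and no relay strategy avoids this cost. The cost is much larger when the correlation changes quickly.

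Several cases remain open. We have no matching converse for a general eigenvalue profile or for $\sigma^2>P$. The constant in Theorem \ref{th:approx} is undetermined for $N>Q+1$. We also do not know whether Theorem \ref{th:slow} needs exponentially many relays.

\section*{Appendix}
We often use the inequality $\log(1+\alpha\beta)\le\log(1+\alpha)+\log(1+\beta)$ for $\alpha,\beta\ge0$, and the bound $\E\log|\xi|^2>-1$ for $\xi\sim\CN(0,1)$. An $a\times a$ matrix $\tilde{\bf F}$ with i.i.d. $\CN(0,1)$ entries has $\E\log|\det\tilde{\bf F}|^2\ge-a$, since $|\det\tilde{\bf F}|^2$ is a product of Gamma variables of shapes $1,\dots,a$. We write $\gamma=\min_i|g_i|$, so that $\gamma^2$ is exponential with mean $1/N$.

\subsection{Proof of Lemma \ref{lem} and Theorem \ref{th:univ}}
\subsubsection{The second hop}
The seed provides a codebook with i.i.d. $\CN(0,P)$ symbols in the non-silent slots. Let ${\bf D}\in\mathbb{Z}^L$ list the real and imaginary parts of all vectors ${\bf d}$ in the block. Then ${\bf D}=\sum_i{\bf D}_i$, where relay $i$ can compute the integer vector ${\bf D}_i$ alone. The seed also provides an independent $2n\times L$ matrix ${\bf A}$ with i.i.d. entries uniform on $[0,1)$.

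Relay $i$ reduces ${\bf AD}_i$ modulo $1$ into $[-\frac12,\frac12)^{2n}$ and reads the result as $n$ complex numbers $w_i(s)$. It sends
\[
t_i(s)=\sqrt{P_R/N}\ \gamma(s)\,w_i(s)/g_i(s),
\]
which meets the power constraint. After dividing by $\gamma(s)\sqrt{P_R/N}$, the destination holds ${\bf Y}={\bf AD}+{\bf E}$ modulo $1$. Given ${\bf g}$, the noise ${\bf E}$ has independent $\CN(0,N/(P_R\gamma(s)^2))$ entries. Put
\[
\beta_0=-\E\log\frac{\pi eN}{P_R\gamma^2}\ \ge\ \log P_R-c\log N .
\]
Fix $\eta>0$, and let $\mathcal{E}$ be the set on which the conditional density of ${\bf E}$ is at least $2^{n(\beta_0-\eta)}$. Its volume is at most $2^{-n(\beta_0-\eta)}$. By the law of large numbers it contains ${\bf E}$ with probability tending to one.

Let $nI_1=I(x;{\bf D}|{\bf f})$ and $nH_1=H({\bf D}|x,{\bf f})$. Call a pair $(x',{\bf D}')$ typical if
\[
\Pr({\bf D}'|x',{\bf f})\ge2^{-n(H_1+\eta)}\quad\text{and}\quad \Pr({\bf D}'|x',{\bf f})\ge2^{n(I_1-\eta)}\Pr({\bf D}'|{\bf f}).
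\]
The decoder looks for the unique codeword $x'$ that has a typical ${\bf D}'$ with ${\bf Y}-{\bf AD}'\in\mathcal{E}$ modulo $1$. The frames are i.i.d., so the true pair passes with probability tending to one.

A wrong codeword is typical with the true ${\bf D}$ with probability at most $2^{-n(I_1-\eta)}$. It is typical with at most $2^{n(H_1+\eta)}$ other vectors ${\bf D}'$. For each of them ${\bf A}({\bf D}-{\bf D}')$ is uniform modulo $1$, so the test is passed with probability at most $2^{-n(\beta_0-\eta)}$. Hence every rate below $\min\{I_1,\beta_0-H_1\}$ is decoded reliably.

Given ${\bf p}$, the $m$ groups of a frame are i.i.d. Revealing ${\bf p}$ changes the mutual information and the entropy of a frame by at most $H({\bf p})$. Therefore
\[
I_1\ge\frac{m\,I({\bf x};{\bf d}|{\bf F},{\bf p})-H({\bf p})}{1+ma},\qquad
H_1\le\frac{m\,H({\bf d}|{\bf x},{\bf F},{\bf p})+H({\bf p})}{1+ma}.
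\]
The entropy $H({\bf p})$ is bounded in terms of $N$ and $\sigma^2$. So $m$ can be chosen large without knowing ${\bf K}$, and it suffices to prove
\begin{align}
H({\bf d}|{\bf x},{\bf F},{\bf p})&\le\sum_{j=2}^N\log(1+\lambda_j/\delta)+cN\log N,\label{eq:H}\\
I({\bf x};{\bf d}|{\bf F},{\bf p})&\ge\sum_{j=N-a+1}^N\log\frac{P}{\lambda_j+\delta}-ca\log N.\label{eq:I}
\end{align}

\subsubsection{The effect of nulling a noise sample}
Let ${\bf B}=[{\bf I}_{N-1},\,-{\bf 1}]$ and ${\bf G}=\sigma{\bf B}\,\diag({\bf p})^{-1}$. Then ${\bf d}={\bf Gv}/\sqrt\delta+{\bf e}$, where the rounding error satisfies $|e_i|\le\sqrt2$. Let $\boldsymbol\Pi$ be an $(N-1)\times N$ matrix with orthonormal rows and $\boldsymbol\Pi{\bf p}={\bf 0}$. Since ${\bf Gp}={\bf 0}$, we can write ${\bf G}=\boldsymbol{\Lambda\Pi}$ with $\boldsymbol\Lambda$ square. The eigenvalues of ${\bf BB}^\dagger$ lie in $[1,N]$, so those of $\boldsymbol{\Lambda\Lambda}^\dagger={\bf GG}^\dagger$ lie in $[1/\kappa,\kappa]$, where
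\[
\kappa=1+\|{\bf p}\|^2/\sigma^2+N\sigma^2/\min_i|p_i|^2 .
\]
The rounding gives $|p_i-p_i^0|\le1/\sqrt2$ and $|p_i|\ge1/\sqrt2$, and hence $|p_i|\ge|p_i^0|/2$. Thus $\E|p_i|^2\le3\sigma^2$ and $\E[\sigma/|p_i|]\le2\sqrt\pi$. Jensen's inequality now gives $\E\log\kappa\le c\log N$.

Let $\mu_1\ge\dots\ge\mu_{N-1}$ be the eigenvalues of $\boldsymbol\Pi{\bf K}\boldsymbol\Pi^\dagger$. Cauchy interlacing gives $\mu_j\ge\lambda_{j+1}$. The cofactor formula, in an orthonormal basis containing ${\bf p}/\|{\bf p}\|$, gives
\[
\zeta:=\prod_{j=1}^{N-1}\frac{\mu_j}{\lambda_{j+1}}=\frac{\lambda_1\,{\bf p}^\dagger{\bf K}^{-1}{\bf p}}{\|{\bf p}\|^2}.
\]
Every factor is at least one, so $\mu_j\le\zeta\lambda_{j+1}$ for all $j$. Since ${\bf p}^0\sim\CN({\bf 0},{\bf K})$ and ${\bf K}\succeq{\bf I}$, we have $\E\,{\bf p}^\dagger{\bf K}^{-1}{\bf p}\le3N$. Also $\lambda_1\le N\sigma^2$ and $\E\log\|{\bf p}\|^2\ge\log\sigma^2-3$. Hence $\E\log\zeta\le c\log N$.

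\subsubsection{The two estimates}
Add to each entry of ${\bf d}$ an independent variable uniform on the centered unit square. The differential entropy of the sum equals the entropy of ${\bf d}$. Given ${\bf x},{\bf F},{\bf p}$, subtract the signal term in (\ref{eq:v}). What remains has second moment matrix at most
\[
2\boldsymbol{\Lambda\Pi}{\bf K}\boldsymbol\Pi^\dagger\boldsymbol\Lambda^\dagger/\delta+9N{\bf I}.
\]
The Gaussian entropy bound gives $H({\bf d}|{\bf x},{\bf F},{\bf p})\le\sum_{j\ge2}\E\log\big(\pi e(9N+2\kappa\zeta\lambda_j/\delta)\big)$. This proves (\ref{eq:H}).

Let $\boldsymbol\Psi$ be the $a\times(N-1)$ matrix with orthonormal rows that selects the $a$ smallest eigenvalues of $\boldsymbol\Pi{\bf K}\boldsymbol\Pi^\dagger$. Then
\[
\sqrt\delta\,\boldsymbol{\Psi\Lambda}^{-1}{\bf d}=\tilde{\bf F}{\bf x}/\sqrt a+\boldsymbol\xi,\qquad \tilde{\bf F}=\boldsymbol{\Psi\Pi}{\bf F}.
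\]
Given ${\bf p}$, the matrix $\tilde{\bf F}$ has i.i.d. $\CN(0,1)$ entries. Given ${\bf F},{\bf p}$, the second moment matrix of $\boldsymbol\xi$ is at most $\diag(2\mu_j+4N\kappa\delta)_{j\ge N-a}$. Using $h({\bf x}|{\bf d},{\bf F},{\bf p})\le h(\sqrt a\,\tilde{\bf F}^{-1}\boldsymbol\xi|{\bf F},{\bf p})$, we obtain
\[
I({\bf x};{\bf d}|{\bf F},{\bf p})\ge a\log\frac Pa-a-\sum_{j=N-a+1}^{N}\E\log(2\zeta\lambda_j+4N\kappa\delta).
\]
This proves (\ref{eq:I}) and the lemma.

For Theorem \ref{th:univ}, take $a=N-1$ and $\delta=1$. Both $R_1$ and $R_2$ are at least $\log P-\frac1{N-1}\sum_{j\ge2}\log\lambda_j-c\log N$. Since $\lambda_1\ge\sigma^2$, we have $\sum_{j\ge2}\log\lambda_j\le(N-1)\log\sigma^2-\tau({\bf K})$. \done

\subsection{Common Bounds and Proof of the Claims in Section \ref{sec:bench}}
In the converse arguments, all information quantities are conditioned on $\omega$. The symbols $x,y,r_i,n_D$ denote whole sequences, and $u_i=(g_i(s)t_i(s))_{s\le n}$. Put $\beta=\log((1+N)(1+P_R))$. The Gaussian entropy bound and Jensen's inequality give, even with adaptive power control,
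\begin{equation}\label{eq:cut}
h(y)-h(n_D)\le n\beta,\qquad I(x;y)\le n\log\big((1+N)(1+P/\lambda_N)\big).
\end{equation}
For reliable codes of rate $R$, Fano's inequality gives $I(x;y)\ge nR-o(n)$. Hence
\begin{equation}\label{eq:V}
h(y|x)-h(n_D)\le V:=n(\beta-R)+o(n).
\end{equation}
The term $o(n)$ is uniform over any fixed finite set of covariance matrices in $\cK$.

\emph{Scheme-00.} The upper bound is (\ref{eq:cut}). Decode-and-forward through one relay achieves
\begin{equation}\label{eq:df}
\min\{\log(P/\sigma^2),\log P_R\}-1 ,
\end{equation}
and it does so for every ${\bf K}$.

\emph{Scheme-10.} Let $w_i$ be the gain of relay $i$ multiplied by $g_i$, and let $p$ be the current source power. Take ${\bf K}={\bf I}+(\sigma^2-1){\bf hh}^\dagger\in\cK_Q$, where the entries of ${\bf h}$ have unit modulus and independent uniform phases. The noise power at the destination is at least $\sigma^2|{\bf w}^T{\bf h}|^2/N$. For ${\bf w}\ne{\bf 0}$ this gives
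\[
1+\mathrm{SNR}\le\Big(1+\frac{p\|{\bf f}\|^2}{\sigma^2}\Big)\frac{N\|{\bf w}\|^2}{|{\bf w}^T{\bf h}|^2}.
\]
Jensen's formula gives $\E_{\bf h}\log|{\bf w}^T{\bf h}|^2\ge\log\max_i|w_i|^2\ge\log(\|{\bf w}\|^2/N)$. The rate averaged over ${\bf h}$, and so the guaranteed rate, is at most $\log(P/\sigma^2)+c\log N$.

\emph{Scheme-11.} The upper bound is (\ref{eq:cut}). Choose a unit vector ${\bf w}$ with ${\bf w}^T{\bf H}={\bf 0}$. Use the AF gains $\alpha w_i/g_i$ with $\alpha^2=P_R\gamma^2/(P(1+\|{\bf f}\|^2))$, which meet the power constraint. Then
\[
\mathrm{SNR}=\frac{\alpha^2P|{\bf w}^T{\bf f}|^2}{\alpha^2+1}\ge\min(P,P_R)\,\frac{|{\bf w}^T{\bf f}|^2\min(1,\gamma^2)}{2(1+\|{\bf f}\|^2)} .
\]
Taking expected logarithms proves the claim. \done

\subsection{Proof of Theorem \ref{th:cap}}
\subsubsection{Achievability}
For ${\bf K}\in\cK_Q$ we have $\lambda_j=1$ for $j>Q$, and $\lambda_j\le N\sigma^2$ for all $j$. Apply Lemma \ref{lem} with $a=N-Q$ and $1\le\delta\le\sigma^2$. Note that $(Q-1)/a=(1-\rho)/\rho$ and $N/a\le2/\rho$. For an absolute constant $c_1$,
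\[
R_1\ge\log\frac P\delta-c_1\log N,\qquad R_2\ge\log P_R-\frac{1-\rho}{\rho}\log\frac{\sigma^2}{\delta}-\frac{c_1}{\rho}\log N .
\]
Let $R'=R_Q-c_1\log N$. If $R'\le\log(P/\sigma^2)$, then (\ref{eq:df}) achieves $R'-1$. Otherwise take $\delta=P2^{-R'}$, which lies in $[1,\sigma^2]$. Then $R_1\ge R'-c_1\log N$, and
\[
\rho R_2\ge\rho\log P_R+(1-\rho)\log\frac P{\sigma^2}-c_1\log N-(1-\rho)R'\ge\rho R'.
\]
So $R_Q-c\log N$ is achievable.

\subsubsection{Converse}
The first two terms of $R_Q$ follow from (\ref{eq:cut}), and this settles $Q=1$. Let $Q\ge2$.

Let $S=(S_1,\dots,S_Q)$ be independent sequences with i.i.d. $\CN(0,\sigma^2-1)$ entries. For $(q_1,\dots,q_N)\in\{1,\dots,Q\}^N$, consider the network in which
\[
r_i=f_ix+S_{q_i}+z_i,
\]
with independent unit-variance noises $z_i$. These $Q^N$ covariance matrices all lie in $\cK_Q$. So (\ref{eq:V}) holds for all of them, with the same relay functions.

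Let $\tilde x=x+z_0$, where $z_0$ has independent $\CN(0,\sigma^2/N)$ entries. Then
\begin{equation}\label{eq:genie}
I(x;\tilde x)\le n\log(1+NP/\sigma^2),\qquad I(x;r_i|\tilde x)\le n\log(1+1/N).
\end{equation}
The second bound follows from $h(r_i|\tilde x)\le h(r_i-f_i\tilde x)$.

Define $A_m=n_D+\sum_{i\le m}u_i$ and $\Phi_m=I(x;A_m|\tilde x)$. These depend only on $q_1,\dots,q_m$, and $\Phi_0=0$. Since $u_m$ is a function of $r_m$,
\begin{align}
\Phi_m&\le\Phi_{m-1}+I(x;r_m|A_{m-1},\tilde x)\nonumber\\
&\le\Phi_{m-1}+I(x;r_m|\tilde x)+I(A_{m-1};r_m|x,\tilde x)\nonumber\\
&\le\Phi_{m-1}+n\log(1+1/N)+I(A_{m-1};S_{q_m}|x).\label{eq:step}
\end{align}
We choose the $q_m$ in order. For $m\le Q$ take $q_m=m$. The last term of (\ref{eq:step}) is then zero, because no earlier relay hears $S_m$.

Now let $m>Q$. Write $A=A_{m-1}$ and $J_q=I(A;S_q|x)$. The $S_q$ are independent given $x$, so
\begin{equation}\label{eq:sum}
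\sum_{q=1}^QJ_q\le I(A;S|x).
\end{equation}
Fix $q$, and consider the network that keeps $q_1,\dots,q_{m-1}$ and assigns $q$ to \emph{all} of the relays $m,\dots,N$. In that network $u_m,\dots,u_N$ are functions of $(x,S_q,z_m,\dots,z_N)$. Hence $h(y|x)\ge h(A|x,S_q)$. With (\ref{eq:V}) this gives
\begin{equation}\label{eq:park}
I(A;S|x)-J_q=I(A;S|x,S_q)\le h(A|x,S_q)-h(n_D)\le V .
\end{equation}
Let $q_m$ minimize $J_q$. By (\ref{eq:sum}) and (\ref{eq:park}), $QJ_{q_m}\le J_{q_m}+V$. Thus $J_{q_m}\le V/(Q-1)$.

In the network so constructed, $y=A_N$. Summing (\ref{eq:step}) and using (\ref{eq:genie}),
\[
nR-o(n)\le I(x;\tilde x)+\Phi_N\le n\log\big(e(1+NP/\sigma^2)\big)+\frac{N-Q}{Q-1}\,V .
\]
Substitute $V=n(\beta-R)+o(n)$, multiply by $(1-\rho)/n$, and let $n\to\infty$. We get
\[
R\le\rho\beta+(1-\rho)\log\big(e(1+NP/\sigma^2)\big).
\]
This is at most the third term of $R_Q$ plus $c\log N$. \done

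\subsection{Proof of Theorem \ref{th:approx}}
The upper bound on $1-d$ follows from Theorem \ref{th:cap}. For the lower bounds let $P\ge2$. Here $O(n)$ may depend on $N$ and $\mathcal{H}$, but not on $P$ or the code. For any linearly independent set of rows of ${\bf H}$, the corresponding noise covariance has all eigenvalues of order $P$. The observations of those relays therefore carry only $O(n)$ bits about $x$.

Choose ${\bf H}\in\mathcal{H}$ in which every $Q$ rows are independent. Split relays $Q+1,\dots,N$ into $b=\lceil(N-Q)/\lfloor Q/2\rfloor\rceil$ groups of size at most $Q/2$. For a group $B$, let $u_B=\sum_{i\in B}u_i$, and let $r_B$ denote its observations.

Since $\mathcal{H}$ is open, there is an ${\bf H}'\in\mathcal{H}$ that differs from ${\bf H}$ only in the rows of $B$, with the $2|B|$ old and new rows independent. Run both networks with the same $x$, the same interferers, and the same thermal noise outside $B$. Use independent thermal noises in $B$ and at the destination. Then $y-y'=u_B-u_B'+n_D-n_D'$. By data processing and (\ref{eq:V}),
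\[
h(y-y'|x)-h(n_D-n_D')\le h(y,y'|x)-2h(n_D)\le2V .
\]
On the other hand,
\[
h(y-y'|x)\ge h(u_B+n_D|x,r_B')\ge h(u_B+n_D)-I(r_B;x,r_B').
\]
The last term is $O(n)$ by the independence of the rows. Hence $h(u_B+n_D)-h(n_D)\le2V+O(n)$.

Let $n_B$ be independent copies of $n_D$, one for each group. Conditioning on $r_1,\dots,r_Q$ costs $O(n)$ bits, so
\begin{align*}
I(x;y)&\le h\Big(\sum_B(u_B+n_B)\Big)-h\Big(\sum_Bn_B\Big)+O(n)\\
&\le\sum_B\big[h(u_B+n_B)-h(n_B)\big]+O(n)\le2bV+O(n).
\end{align*}
The second step is data processing. It follows that $d\le2b(1-d)$, that is, $1-d\ge1/(2b+1)$. Finally, $(Q-1)(2b+1)\le4(N-Q)+3(Q-1)\le4(N-1)$.

Now let $N=Q+1$. Keep the first $Q$ rows, and take $Q$ linearly independent choices of the last row within $\mathcal{H}$. Let $S$ denote the interferer sequences, and let $S^{(q)}$ be the interference at relay $N$ under choice $q$. Put $A=n_D+\sum_{i\le Q}u_i$ and $J_q=I(A;S^{(q)}|x)$. As in (\ref{eq:step}),
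\[
nR-o(n)\le I(x;A)+I(x;r_N)+J_q=J_q+O(n).
\]
The total correlation of $S^{(1)},\dots,S^{(Q)}$ is $O(n)$, so (\ref{eq:sum}) holds up to $O(n)$. The bound (\ref{eq:park}) holds with $S^{(q)}$ in place of $S_q$. Thus $(Q-1)\min_qJ_q\le V+O(n)$. This gives $(Q-1)d\le1-d$, or $d\le1/Q$. \done

\subsection{Proof of Theorem \ref{th:fast}}
\subsubsection{Achievability}
Use $T+Q$ relays, and let the source transmit in a fraction $T/(T+Q)$ of the intervals. Each relay adds its $T$ observations of an interval and sends a fixed multiple of the sum in a slot of its own.

The destination divides by the gains and projects onto the $T$-dimensional left null space of the corresponding rows of ${\bf H}$. This leaves a $T\times T$ i.i.d. Gaussian channel matrix and a noise whose law does not depend on $P$. The noise level has a finite logarithmic moment. Each $T+Q$ channel uses therefore carry $T\log P-O(1)$ bits.

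\subsubsection{Converse}
Here $O(\cdot)$ may depend on $N,Q,T,\epsilon$. In one interval the relays jointly observe
\[
{\bf F}\,\diag({\bf x})+{\bf HS}+{\bf Z},
\]
where ${\bf F},{\bf Z}$ are $N\times T$ and ${\bf S}$ is $Q\times T$. Inside information quantities, a symbol stands for its values in all intervals. Fix a set $J$ of $T$ interferers. Let ${\bf H}_J$ be the corresponding columns of ${\bf H}$, and ${\bf S}_J$ the corresponding $T\times T$ block of ${\bf S}$. We will show that
\begin{equation}\label{eq:vis}
I(x;y|{\bf H})\le I({\bf S}_J;y|x,{\bf H})+O(n\log\log P).
\end{equation}

Round $x$ to the Gaussian integers, obtaining $\hat x$. In each interval put
\[
\boldsymbol\Theta={\bf F}\diag(\hat{\bf x})+{\bf H}_J{\bf S}_J,\qquad \tilde{\bf Z}={\bf F}\diag({\bf x}-\hat{\bf x})+{\bf Z},\qquad \Omega=(\boldsymbol\Theta,\tilde{\bf Z},{\bf S},{\bf H}_{J^c}).
\]
The relay observations are a function of $\Omega$. Moreover,
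\begin{equation}\label{eq:omega}
I(x;\Omega)\le I(x;\boldsymbol\Theta|{\bf S})+I(x;\tilde{\bf Z})=O(n).
\end{equation}
Indeed, the second term is $O(n)$ because $x-\hat x$ is bounded. For the first, $\boldsymbol\Theta{\bf S}_J^{-1}-{\bf H}^0_J$ is the signal ${\bf F}\diag(\hat{\bf x}){\bf S}_J^{-1}$ in white noise of variance $\epsilon^2$. The signal energy is at most $\|{\bf F}\|^2\,(\|\hat{\bf x}\|^2/P)\,(P\|{\bf S}_J^{-1}\|^2)$. The middle factor has bounded average. The other two have finite logarithmic moments that do not depend on $P$.

Draw $(x',{\bf H}')$ from the conditional law of $(x,{\bf H})$ given $\Omega$, independently of everything else. Put $\Gamma=(x',{\bf H}',y)$. Then $(\Gamma,{\bf S})$ has the same law as $(x,{\bf H},y,{\bf S})$, and $x-\Omega-(\Gamma,{\bf S})$ is a Markov chain. The two copies share $\Omega$, so with $\Delta=\hat x'-\hat x$,
\[
{\bf H}_{J^c}={\bf H}'_{J^c},\qquad {\bf H}_J={\bf H}'_J+{\bf F}\diag(\boldsymbol\Delta){\bf S}_J^{-1}.
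\]

If $\Delta(s)\ne0$, let $M(s)=1+\lceil\log|\Delta(s)|\rceil$ and $\phi(s)=\Delta(s)2^{1-M(s)}$. Otherwise let $M(s)=0$ and $\phi(s)=1$. In both cases $\frac12<|\phi(s)|\le1$. The $M(s)$ are nonnegative integers with average mean $O(\log P)$, so $H(M)=O(n\log\log P)$.

Let ${\bf C}={\bf S}_J\diag(\boldsymbol\phi)^{-1}$. The pair $(M,{\bf C})$ determines $\diag(\boldsymbol\Delta){\bf S}_J^{-1}$, so $(\Gamma,M,{\bf C})$ determines $(y,{\bf H})$. Therefore
\[
I(x;y|{\bf H})\le I(x;\Gamma,M,{\bf C})\le I(x;\Omega)+H(M)+h({\bf C})-h({\bf C}|\Gamma,x).
\]
Since $|\phi|>\frac12$, the Gaussian entropy bound gives $h({\bf C})\le h({\bf S}_J)+2nT$. Since $|\phi|\le1$ and $\phi$ is determined by $(\Gamma,x)$, we have $h({\bf C}|\Gamma,x)\ge h({\bf S}_J|\Gamma,x)$. Finally,
\[
I({\bf S}_J;\Gamma,x)=I({\bf S}_J;\Gamma)+I({\bf S}_J;x|\Gamma)\le I({\bf S}_J;y|x,{\bf H})+I(x;\Omega).
\]
Together with (\ref{eq:omega}), these bounds prove (\ref{eq:vis}).

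The rows of ${\bf S}$ are independent given $(x,{\bf H})$. By Han's inequality \cite[Sec.~17.6]{ct}, the average of $I({\bf S}_J;y|x,{\bf H})$ over all $J$ of size $T$ is at most $\frac TQI({\bf S};y|x,{\bf H})$. By the first bound in (\ref{eq:cut}),
\[
I({\bf S};y|x,{\bf H})\le h(y|x,{\bf H})-h(n_D)\le n\beta-I(x;y|{\bf H}).
\]
Hence $I(x;y|{\bf H})\le\frac{T}{T+Q}\,n\beta+O(n\log\log P)$. Fano's inequality completes the proof. \done

\subsection{Proof of Theorem \ref{th:slow}}
Consider monomials in $kQ$ variables. Let $\mathcal{M}$ be the set of those of degree $kQ$, and $\mathcal{M}'$ the set of those of degree $kQ+1$. Their sizes are
\[
M=\binom{2kQ-1}{kQ}\le4^{kQ},\qquad M'=\frac{2kQ}{kQ+1}\,M\le2M .
\]
We use $N_0=kM+M'\le(k+2)M$ relays. A frame consists of $k$ coherence intervals, indexed by $\ell$. The source is silent in the first $Q$ slots of each interval. The remaining slots carry i.i.d. $\CN(0,P)$ symbols in $J=\lfloor(T-Q)/M\rfloor$ rounds. Each round has one slot for each $\mu\in\mathcal{M}$.

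Let ${\bf z}_i\in\mathbb{C}^{kQ}$ be the observations of relay $i$ in the silent slots, divided by $\sqrt P$. For each round, relay $i$ computes
\[
v_i=\sum_{\ell=1}^k\sum_{\mu\in\mathcal{M}}\mu({\bf z}_i)\,r_i(\ell,\mu).
\]
Its power is $O(P)$. The relay sends fixed multiples of the $J$ values $v_i$ and of $\sqrt P{\bf z}_i$ in slots of its own. A frame thus takes $N_0(J+kQ)$ slots on the second hop.

Write $O_p(\cdot)$ for a bound in probability as $P\to\infty$. We have ${\bf z}_i={\bf z}_i^0+O_p(P^{-1/2})$. The $\ell$th block of ${\bf z}_i^0$ is $\boldsymbol\Sigma_\ell{\bf h}_i^\ell$. Here $({\bf h}_i^\ell)^T$ is row $i$ of ${\bf H}$ in interval $\ell$, and $\boldsymbol\Sigma_\ell$ is the $Q\times Q$ matrix of normalized interferer symbols in the silent slots.

The matrix $\boldsymbol\Sigma_\ell$ is invertible almost surely. So the interference in any other slot is a linear form in ${\bf z}_i^0$. Its coefficients are $O_p(\sqrt P)$ and are the same for all relays. Hence
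\[
v_i=\sum_{\ell}\sum_{\mu\in\mathcal{M}}f_i^\ell\,\mu({\bf z}_i^0)\,x(\ell,\mu)+\sum_{\mu'\in\mathcal{M}'}\mu'({\bf z}_i^0)\,s_{\mu'}+O_p(1),
\]
where the $s_{\mu'}=O_p(\sqrt P)$ do not depend on $i$.

This is an $N_0\times N_0$ linear system in the unknowns $x(\ell,\mu)$ and $s_{\mu'}$. The entries of row $i$ are distinct monomials in $(f_i^1,\dots,f_i^k,{\bf z}_i^0)$. The determinant is therefore a nonzero polynomial in variables that have a joint density. So the matrix is invertible almost surely, and its law does not depend on $P$.

The destination knows this matrix up to $O_p(P^{-1/2})$ and each $v_i$ up to $O_p(1)$. Solving the system gives an estimate $\hat{\bf x}$ of the $kM$ symbols of the round with error $O_p(1)$. For any $\eta>0$, the error is below a constant independent of $P$ with probability at least $1-\eta$. Conditioning on this event and its complement gives
\[
I({\bf x};\hat{\bf x})\ge(1-\eta)kM\log P-O(1).
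\]

The symbols of different rounds are independent, so these lower bounds add. Blocks of $T$ frames occupy whole coherence intervals on both hops, so they form a memoryless channel. For large $T$ the second hop is the bottleneck, and the DoF are at least
\[
\frac{JkM}{N_0(J+kQ)}\ \ge\ \frac{k}{k+2}\cdot\frac{J}{J+kQ}.
\]
Since $J\to\infty$ as $T\to\infty$, the theorem follows. \done

\begin{thebibliography}{99}
\bibitem{schein} B. Schein and R. Gallager, ``The Gaussian parallel relay network,'' in \emph{Proc. IEEE ISIT}, 2000.
\bibitem{chern} B. Chern and A. \"Ozg\"ur, ``Achieving the capacity of the $N$-relay Gaussian diamond network within $\log N$ bits,'' arXiv:1207.5660.
\bibitem{niesen} U. Niesen and S. Diggavi, ``The approximate capacity of the Gaussian $N$-relay diamond network,'' arXiv:1008.3813.
\bibitem{adt} A. S. Avestimehr, S. Diggavi, and D. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
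\bibitem{gj} K. S. Gomadam and S. A. Jafar, ``The effect of noise correlation in AF relay networks,'' arXiv:0707.1064.
\bibitem{zhou} L. Zhou and W. Yu, ``Capacity of the Gaussian relay channel with correlated noises to within a constant gap,'' arXiv:1110.4999.
\bibitem{mohajer} S. Mohajer and S. Diggavi, ``Gaussian diamond network with adversarial jammer,'' in \emph{Proc. IEEE ITW}, 2010.
\bibitem{sanderovich} A. Sanderovich, M. Peleg, and S. Shamai, ``Scaling laws and techniques in decentralized processing of interfered Gaussian channels,'' arXiv:0801.4129.
\bibitem{chapman} C. Chapman, H. Mittelmann, A. Margetts, and D. Bliss, ``A decentralized receiver in Gaussian interference,'' \emph{Entropy}, vol. 20, no. 4, 2018.
\bibitem{guo} Y. Guo, S. C. Draper, and W. Yu, ``Modulo quantization coding for primitive relay and diamond channels with correlated noises,'' arXiv:2606.22313.
\bibitem{jafar} S. A. Jafar, ``Blind interference alignment,'' \emph{IEEE J. Sel. Topics Signal Process.}, vol. 6, 2012.
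\bibitem{km} J. K\"orner and K. Marton, ``How to encode the modulo-two sum of binary sources,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, 1979.
\bibitem{ng} B. Nazer and M. Gastpar, ``Computation over multiple-access channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, 2007.
\bibitem{kim} Y.-H. Kim, ``Capacity of a class of deterministic relay channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
\bibitem{dj} A. G. Davoodi and S. A. Jafar, ``Aligned image sets under channel uncertainty: Settling a conjecture by Lapidoth, Shamai and Wigger on the collapse of degrees of freedom under finite precision CSIT,'' arXiv:1403.1541.
\bibitem{zy} Z. Zhang and R. W. Yeung, ``On characterization of entropy function via information inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol. 44, 1998.
\bibitem{cj} V. R. Cadambe and S. A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
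\bibitem{duursma} I. Duursma and H.-P. Wang, ``Multilinear algebra for minimum storage regenerating codes,'' arXiv preprint, 2020.
\bibitem{watanabe} S. Watanabe, ``Information theoretical analysis of multivariate correlation,'' \emph{IBM J. Res. Develop.}, vol. 4, 1960.
\bibitem{ct} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed. Wiley, 2006.
\end{thebibliography}
\end{document}
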